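\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathbb H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cK}{\mathcal K}
\newcommand{\cH}{\mathcal H}
\newcommand{\m}{\mathfrak m}
\newcommand{\llog}[1]{\langle\log #1\rangle}
\newcommand{\mlog}[1]{\langle-\log #1\rangle}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\sing}{sing}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\begin{document}
\title[Singular log-symplectic varieties]{A Bogomolov unobstructedness theorem\\ for singular log-symplectic varieties}
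\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a normal compact K\"ahler variety with a generically nondegenerate Poisson structure $\Pi$ whose degeneracy divisor $D$ is reduced. Apart from Serre's condition $S_3$, we restrict the singularities of $X$ and $D$ only in codimension 2. We show that the deformations of $(X,\Pi)$ which preserve the codimension-2 crossings of $D$ are always unobstructed, and we compute their dimension from the mixed Hodge structure of the open symplectic leaf. Unless a crossing has resonant periods, there are no other deformations. We also prove a partial converse. It shows that a nondegenerate toric Poisson structure on any complete toric variety of dimension at least 4 is unobstructed exactly when all its deformations are toric.
\end{abstract}
\maketitle

This paper is about Poisson varieties $(X,\Pi)$, where $X$ is a normal compact complex space of dimension $2n$ and $\Pi$ is nondegenerate at the general point. The Pfaffian $\Pi^n$ defines an anticanonical Weil divisor $D$, and $U=X_{\rm reg}\setminus D$ is a symplectic manifold. We call $(X,\Pi)$ a \emph{log-symplectic variety} if $D$ is reduced, $X$ satisfies $S_3$, and outside a subset of codimension 3 the only singularities of $(X,D)$ are transversal Du Val singularities off $D$ and \emph{crossings}, that is, cyclic quotients of a normal crossing of two branches (Definition \ref{def}). Examples are smooth $X$ with normal-crossing $D$, symplectic varieties in Beauville's sense, and arbitrary even-dimensional toric varieties. More generally, the definition covers all algebraic examples in which $X$ has rational singularities and $(X,D)$ is log canonical.

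The question is whether $(X,\Pi)$ has unobstructed deformations. For $X$ a K\"ahler manifold and $D$ with normal crossings, Ran \cite[Theorem 8 and Erratum]{ran} proved this when $\Pi$ is in 2-very general position. He also showed that the tangent space is then $F^1H^2(U,\C)$ and that $D$ deforms locally trivially. The position hypothesis was relaxed by Ran \cite{ran-residues} and by Matviichuk, Pym and Schedler \cite{mps}. The latter found the optimal hypothesis, which is that no codimension-2 stratum of $D$ can be smoothed to first order, and they described the deformation space when it fails. All of this concerns smooth $X$ and normal-crossing $D$. Pym and Schedler \cite{ps} treated certain divisors with elliptic singularities, still on smooth $X$. For singular $X$ the results I know have $D=0$: Namikawa's theorems on projective and affine symplectic varieties \cite{nam01,nam06,nam11}, and the work of Bakker and Lehn \cite{bl} in the K\"ahler case. Singularities are a real difficulty, since Calabi--Yau varieties with canonical singularities can be obstructed \cite{gross}.

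Our main result (Theorem \ref{main}) applies to every log-symplectic variety bimeromorphic to a compact K\"ahler manifold. With no position hypothesis, the deformations which preserve the crossings are unobstructed, and form a space of dimension
\[\dim F^1H^2(U,\C)+\rho,\]
where $\rho$ is the number of exceptional divisors in the minimal resolution of the Du Val strata. These deformations need not be locally trivial. If no crossing is smoothable to first order, they are all the deformations of $(X,\Pi)$. This happens under an explicit condition on periods which is weaker than 2-very general position. Conversely, $(X,\Pi)$ is obstructed if some smoothable crossing has periods that can be moved by a log 2-form. For toric varieties this gives a necessary and sufficient condition for unobstructedness (Corollary \ref{toric}). We do not describe the whole deformation space in the presence of smoothable crossings, as \cite{mps} does for normal crossings.

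The proof goes as follows. Log forms control the deformations of the orbifold locus of $(X,D)$. Hodge theory kills the obstructions if the complement of that locus has codimension at least 4, but on $X$ it may have codimension 3. We therefore show that $(X,D)$ is automatically log canonical, pass to a dlt model $Y$, and use Hamiltonian flows to prove that the complement on $Y$ does have codimension at least 4 (Proposition \ref{codim4}). Deformations of $Y$ blow down to $X$, which bounds the dimension of the deformation space from below. A computation with local cohomology bounds its tangent space from above by the same number. This way of comparing the two bounds is due to Namikawa \cite{nam01,nam11}. The analysis at the crossings extends that of \cite{mps}.

We work with complex spaces and the complex topology. Deformations are taken over local Artin $\C$-algebras $A$, and $A_k=\C[t]/(t^{k+1})$. A deformation space is a hull in the sense of \cite{schl}, and unobstructed means that the deformation functor is smooth.

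\section{Basics}
For singularities of pairs see \cite{kollar}, and \cite{fujino} for the analytic setting. For depth and local cohomology on complex spaces see \cite[Ch.~II]{bs}.

\subsection{Log-symplectic varieties, duality}
Let $X$ be a normal irreducible complex space of dimension $2n$, with a generically nondegenerate Poisson structure $\Pi$. We assume throughout that the divisor $D$ of $\Pi^n$ is reduced. Put
\[\Phi=\Pi^{-1},\qquad \Sigma=\sing X\cup\sing D,\qquad X_1=X\setminus\Sigma,\qquad U=X_1\setminus D.\]
The Hamiltonian field $H_h$ of a function $h$ is given by $\iota_{H_h}\Phi=dh$.

\begin{defn}\label{def}
$(X,\Pi)$ is a \emph{log-symplectic variety} if $X$ satisfies $S_3$ and there is a closed analytic set $Z\subset\Sigma$, of codimension $\geq3$ in $X$, with the following property. Near each point of $\Sigma\setminus Z$, the pair $(X,D)$ is the product of a ball $B\subset\C^{2n-2}$ with either

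(a) a Du Val singularity $\C^2/G$, $G\subset SL_2(\C)$, with empty divisor; or

(b) $(\C^2,\{x_1x_2=0\})/\mu_r$, where $r\geq1$ and $\mu_r$ acts diagonally, and freely off the origin.
\end{defn}

We write $M=X\setminus Z$. We may shrink $M$ by enlarging $Z$. The components of $\Sigma\cap M$ of type (a) are the \emph{Du Val strata}, and those of type (b) are the \emph{crossings}. Let $\tilde U\to M\setminus D$ be the minimal resolution and $F_1,\dots,F_\rho$ its irreducible exceptional divisors. Shrinking $M$ does not change $\rho$.

\begin{rem}
The surface germs in (a) and (b) are the singular log canonical pairs with rational singularity, reduced boundary and Cartier log canonical divisor. Thus, by generic equisingularity (cf.\ \cite[\S9]{gkkp}), Definition \ref{def} holds if $X$ is algebraic with rational singularities and $(X,D)$ is log canonical.
\end{rem}

A point of $X$ is \emph{tame} if near it $(X,D)$ is the quotient of a manifold with a normal-crossing divisor by a finite group acting freely in codimension 1. We call such a presentation a \emph{chart}. Let $M\supset X_1$ be any Zariski open set of tame points. Define $\Omega^p_M\llog D$ and $T_M\mlog D$ by direct image from $X_1$. In a chart they are the invariants of the usual locally free sheaves.

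Hamiltonian fields preserve $\Pi^n$, so they are tangent to $D$. Hence on $X_1$ the bivector $\Pi$ is a section of $\wedge^2T\mlog D$, and it is nondegenerate as such because $D$ is reduced. So $\Phi$ is a closed log form, and contraction with it gives
\begin{equation}\label{dual}
T_M\mlog D\simeq\Omega^1_M\llog D,
\end{equation}
as in \cite[Lemma 1]{ran}.

We abbreviate the log complex $\Omega^\bullet_M\llog D$ to $\Omega^\bullet$ and let $\cK$ be its part in degrees $\geq1$, so that
\begin{equation}\label{ses}
0\to\cK\to\Omega^\bullet\to\cO_M\to0
\end{equation}
is exact. By \cite{deligne}, applied in charts, $\Omega^\bullet\simeq Rj_*\C$, where $j:M\setminus D\to M$ is the inclusion. Since $M\setminus D$ is a rational homology manifold and $\Sigma$ has complex codimension $\geq2$,
\begin{equation}\label{supp}
\HH^i_\Sigma(M,\Omega^\bullet)=0\quad(i\leq3),\qquad
\HH^i(M,\Omega^\bullet)=H^i(U,\C)\quad(i\leq2).
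\end{equation}

\subsection{Log deformations}
A Poisson deformation over $A$ is a flat deformation with an $A$-linear Poisson bracket lifting the given one. The following lemma is standard (cf.\ \cite{wahl}).

\begin{lem}\label{push}
Let $h:X'\to X$ be a holomorphic map with $h_*\cO_{X'}=\cO_X$ and $R^1h_*\cO_{X'}=0$. Then $X'_A\mapsto(X,h_*\cO_{X'_A})$ takes flat deformations to flat deformations, compatibly with base change and with Poisson brackets. In particular, in Definition \ref{def}, $X$ and $M$ have the same Poisson deformations.
\end{lem}
\begin{proof}
By induction on length, $R^1h_*(\cO_{X'_A}\otimes_AL)=0$ for every finite $A$-module $L$. So $L\mapsto h_*(\cO_{X'_A}\otimes_AL)$ is exact, and therefore equals $h_*\cO_{X'_A}\otimes_AL$. This gives flatness and base change. Lifting the coordinates of a local embedding of $X$ in a polydisc $P$ presents $h_*\cO_{X'_A}$ as a quotient of $\cO_P\otimes A$. By flatness the kernel is generated by lifts of equations of $X$. For the last assertion take $h$ to be the inclusion of $M$, where the hypotheses follow from $S_3$.
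\end{proof}

A Poisson deformation is \emph{logarithmic} at a tame point $p$ if the underlying flat deformation has a trivialization near $p$ in which the Pfaffian divisor over $X_1$ is $D\times\Spec A$. In other words, $(X,D)$ deforms locally trivially at $p$. This is automatic for $p\in X_1$. A deformation of a log-symplectic variety \emph{preserves the crossings} if it is logarithmic at every point of every crossing. By the next lemma, this does not depend on $M$.

\begin{lem}\label{depth}
Let $V$ be a small Stein neighborhood of a tame point and $Z\subset V$ an analytic set of codimension $\geq3$. A Poisson deformation of $V$ which is logarithmic on $V\setminus Z$ is logarithmic on $V$.
\end{lem}
\begin{proof}
The sheaf $T_V\mlog D$ is a summand of the direct image of a free sheaf on a chart, so $H^1(V\setminus Z,T_V\mlog D)=0$. Hence the deformation of the pair is trivial on $V\setminus Z$. The trivialization extends over $Z$ by normality.
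\end{proof}

Automorphisms of a trivial deformation, whether of a space or of a pair, are exponentials of vector fields. They therefore lift along surjections of Artin algebras. It follows that gluing logarithmic deformations over $A'\times_AA''$, with $A'\to A$ surjective, gives a logarithmic deformation. So the functors of all Poisson deformations, of those preserving the crossings, and of everywhere logarithmic ones satisfy Schlessinger's conditions $(H_1)$, $(H_2)$. Each has a hull if its tangent space is finite-dimensional.

The argument for \eqref{dual} works over $A$. Thus a logarithmic deformation of a tame $M$ is a locally trivial deformation of $(M,D)$ together with a closed relative log form $\Phi_A$ lifting $\Phi$. Let $\Omega_A^\bullet\supset\cK_A$ be the relative complexes. By local triviality $\Omega_A^\bullet\simeq Rj_*A$, so
\begin{equation}\label{const}
\HH^2(M,\Omega_A^\bullet)=H^2(U,\C)\otimes A.
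\end{equation}
The class of $\Phi_A$ in this group is the \emph{period} of the deformation.

\begin{lem}\label{lift}
Let $M\supset X_1$ be a Zariski open set of tame points.

(i) The logarithmic extensions to $A[\epsilon]$, $\epsilon^2=0$, of a logarithmic deformation of $M$ over $A$ are classified by $\HH^2(M,\cK_A)$. The map to $\HH^2(M,\Omega^\bullet_A)$ gives the variation of the period. The map to $H^1(M,\Omega^1_A)$ gives, via \eqref{dual}, the Kodaira--Spencer class.

(ii) If $\HH^2(M,\cK)$ is finite-dimensional and $\HH^2(M,\Omega^\bullet)\to H^2(M,\cO_M)$ is surjective, then logarithmic deformations of $M$ are unobstructed.
\end{lem}
\begin{proof}
An extension is given by a \v Cech cocycle of log vector fields $v_{ij}$ and closed log 2-forms $\gamma_i$ such that $\gamma_j-\gamma_i=L_{v_{ij}}\Phi_A=d\iota_{v_{ij}}\Phi_A$. This says that $(\iota_{v_{ij}}\Phi_A,\gamma_i)$ is a 2-cocycle of $\cK_A$. Changing the local trivializations changes it by a coboundary. This proves (i).

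For (ii) we use the $T^1$-lifting theorem of Ran and Kawamata, in the form given in \cite{fm}. By that theorem it suffices to show that $\HH^2(\cK_{A_k})\to\HH^2(\cK_{A_{k-1}})$ is surjective for every logarithmic deformation over $A_k$. Consider the connecting map $\HH^2(\cK_{A_{k-1}})\to\HH^3(\cK)$. Its composite with $\HH^3(\cK)\to\HH^3(\Omega^\bullet)$ factors through the connecting map for the full log complexes, which vanishes by \eqref{const}. By \eqref{ses} and the hypothesis, $\HH^3(\cK)\to\HH^3(\Omega^\bullet)$ is injective. So the connecting map is zero.
\end{proof}

\subsection{General position}\label{position}
Let $C$ be a crossing, with charts $(x_1,x_2,z)$ as in Definition \ref{def}(b), and put $v_i=x_i\partial/\partial x_i$. Let $C'\to C$ be a connected covering, of degree 1 or 2, on which the two branches of $D$ are ordered. A change of chart respecting the order has the form $x_i'=e_ix_i$, $z'=z'(x,z)$, with $e_i$ units. Setting $x=0$ in $e_i$ and $z'$ glues the sets $((\C^*)^2/\mu_r)\times B$ into a torus bundle $N_C\to C'$.

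For a log form $\eta$, set $x=0$ in its coefficients with respect to $\dlog x_1,\dlog x_2,dz_j$. This gives a torus-invariant form $\bar\eta$ on $N_C$, and the operation commutes with $d$. So
\[b=\bar\Phi(v_1,v_2),\qquad \alpha_i=\iota_{v_i}\bar\Phi\]
are a constant, the \emph{biresidue}, and two closed 1-forms on $N_C$.

\begin{defn}\label{res}
The crossing $C$ is

(i) \emph{smoothable} if some first-order Poisson deformation of $X$ is not logarithmic along $C$;

(ii) \emph{resonant} if $b\neq0$ and, for some integers $1\leq k_1,k_2\leq r$, all periods of $(k_2\alpha_1-k_1\alpha_2)/b$ on $N_C$ lie in $2\pi\sqrt{-1}\,\Z$;

(iii) \emph{movable} if there is a closed log 2-form $\Psi$ on $M$ with $\bar\Psi(v_1,v_2)=0$ such that, with $\beta_i=\iota_{v_i}\bar\Psi$, none of the forms $k_2\beta_1-k_1\beta_2$, $1\leq k_1,k_2\leq r$, is exact on $N_C$.
\end{defn}

The first term is borrowed from \cite{mps}, where ``resonant'' has a different meaning. We will see that smoothable crossings are resonant.

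\begin{rem}\label{compare}
Suppose that the closure of $C$ contains a smooth point of $X$ at which $D$ has normal crossings, with branches $x_1,\dots,x_m$ and with $C$ open in $\{x_1=x_2=0\}$. Let $(b_{ij})$ be the $m\times m$ matrix of values at that point of the coefficients of $\dlog x_i\wedge\dlog x_j$ in $\Phi$. Here $r=1$, and resonance forces $(b_{1j}-b_{2j})/b_{12}\in\Z$ for all $j$. So the span of the first two columns contains a nonzero integer vector. This is what the 2-very general position of \cite[Erratum]{ran} excludes. Under that hypothesis, then, no crossing is resonant.
\end{rem}

\section{The log complex}
From now on $X$ is compact and of Fujiki's class $\mathcal C$, i.e.\ bimeromorphic to a compact K\"ahler manifold.

\subsection{Comparison with a resolution}
In this subsection we assume only that $M=X\setminus Z$ consists of tame points, where $Z\subset\Sigma$ is closed analytic of codimension at least $c$, and $c\geq3$. Let $g:W\to X$ be a resolution, obtained by blowing up over $X\setminus U$, such that $\Gamma=g^{-1}(X\setminus U)$ is a simple normal-crossing divisor. Then $H^i(U,\C)=\HH^i(W,\Omega_W^\bullet\llog\Gamma)$ maps to $H^i(W,\cO_W)$. The kernel is $F^1H^i(U,\C)$. The map is onto, because $H^i(W,\C)\to H^i(W,\cO_W)$ is onto for manifolds of class $\mathcal C$.

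\begin{lem}\label{van}
$H^q_{g^{-1}Z}(W,\Omega^p_W\llog\Gamma)=0$ for $p+q<c$.
\end{lem}
\begin{proof}
Let $\mathcal G=Rg_*(\Omega_W^{2n-p}\llog\Gamma(-\Gamma))$. Steenbrink's vanishing theorem \cite{steenbrink} says that $\mathcal G$ has no cohomology in degrees $>p$. For projective morphisms of complex spaces this follows from Saito's direct image theorem \cite[2.14, 3.11]{saito}. Indeed, $\mathcal G[p]$ is a graded piece of the de Rham complex of the direct image of the mixed Hodge module on $W$ extending $\Q_U[2n]$ by zero. That direct image is strict, and it lies in degrees $\leq0$ because the underlying complex is the extension by zero from $U$ to $X$.

Embed $X$ locally in a manifold $P$, with codimension $e$. By duality \cite{rrv},
\[Rg_*\Omega^p_W\llog\Gamma\simeq R\mathcal Hom_P(\mathcal G,\omega_P)[e].\]
Locally the right side is a bounded complex of free $\cO_P$-modules in degrees $\geq-p-e$. The local cohomology of $\cO_P$ along $Z$ vanishes in degrees $<c+e$. So the local cohomology sheaves of the left side vanish in degrees $<c-p$, and the lemma follows.
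\end{proof}

Part (i) below is a logarithmic version of an argument of van Straten and Steenbrink \cite{vss}; see also \cite{flenner}.

\begin{prop}\label{hodge}
(i) $\Phi$ extends to a section of $\Omega^2_W\llog\Gamma$. Hence $(X,D)$ is log canonical.

(ii) $\HH^2(M,\cK)$ maps isomorphically onto $F^1H^2(U,\C)$.

(iii) If $c\geq4$, logarithmic deformations of $M$ are unobstructed.
\end{prop}
\begin{proof}
Log forms on $M$ pull back to log forms on $g^{-1}M$, as one checks on charts. Write $Z'=g^{-1}Z$ and $\mathcal L^\bullet=\Omega_W^\bullet\llog\Gamma$. Since $Z'\subset\Gamma$ and $\mathcal L^\bullet$ is the derived direct image of $\C_U$, all the groups $\HH^i_{Z'}(\mathcal L^\bullet)$ vanish. Hence
\[\HH^3_{Z'}(\mathcal L^{\geq2})\simeq\HH^2_{Z'}(\mathcal L^\bullet/\mathcal L^{\geq2}).\]
The right side is zero, because $H^2_{Z'}(\mathcal L^0)=H^1_{Z'}(\mathcal L^1)=0$ by Lemma \ref{van}. Now $\HH^2(\mathcal L^{\geq2})$ is the space of closed log 2-forms. So $\Phi$ extends across $Z'$. Then $\Phi^n$, which generates $\cO_X(K_X+D)$, has at most simple poles on $W$. This proves (i).

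Since $M$ has rational singularities, $H^i(g^{-1}M,\cO)=H^i(M,\cO)$. By \eqref{supp} and pullback of log forms, the map $\HH^i(M,\Omega^\bullet)\to H^i(M,\cO)$ is, for $i\leq2$, the composite
\begin{equation}\label{factor}
H^i(U,\C)\twoheadrightarrow H^i(W,\cO_W)\to H^i(M,\cO_M).
\end{equation}
By Lemma \ref{van} the second arrow is bijective for $i=1$ and injective for $i=2$. So (ii) follows from \eqref{ses}. If $c\geq4$ the second arrow is bijective for $i=2$ as well, and Lemma \ref{lift} gives (iii).
\end{proof}

\subsection{Comparison with all first-order deformations}
Now let $(X,\Pi)$ be a log-symplectic variety, with $M$ as in Definition \ref{def}. Let $T^1(X,\Pi)$ be the space of first-order Poisson deformations. Put $\cH=\cH^2_\Sigma(\cO_M)$. In a chart of either type, sections of $\cH$ are invariant Laurent tails
\[u=\sum_{k_1,k_2\geq1}c_k(z)\,x_1^{-k_1}x_2^{-k_2},\]
possibly infinite. Vector fields act on $\cH$. We call $u$ a \emph{Casimir} if it is killed by all local Hamiltonian fields.

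\begin{prop}\label{tangent}
There is an exact sequence
\[0\to F^1H^2(U,\C)\to T^1(X,\Pi)\xrightarrow{\ u\ }\{\text{Casimirs in }H^0(M,\cH)\}.\]
A deformation $\xi$ is logarithmic at $p\in M$ if and only if $u(\xi)$ vanishes near $p$. If $X$ has rational singularities, the image of $u$ consists of the Casimirs which come from $H^2_\Sigma(X,\cO_X)$.
\end{prop}
\begin{proof}
By \eqref{ses} and \eqref{supp}, $\HH^i_\Sigma(M,\cK)\simeq H^{i-1}_\Sigma(M,\cO_M)$ for $i\leq3$. As $M$ is Cohen--Macaulay, this group is $0$ for $i=2$ and $H^0(M,\cH)$ for $i=3$. So we have an exact sequence
\begin{equation}\label{long}
0\to\HH^2(M,\cK)\to\HH^2(X_1,\cK)\xrightarrow{\ u\ }H^0(M,\cH)\to\HH^3(M,\cK).
\end{equation}
The first term is $F^1H^2(U,\C)$. The second classifies all first-order Poisson deformations $\xi$ of $X_1$.

Let $V$ be a small Stein neighborhood of $p\in\Sigma\cap M$, and let
\[\kappa\in H^1(V\setminus\Sigma,T\mlog D)=H^2_\Sigma(V,T\mlog D)\]
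be the Kodaira--Spencer class of $\xi$. The connecting map of \eqref{ses}, followed by the projection to 1-forms, is $d$ up to sign. So $\iota_\kappa\Phi=\pm du$, where $u=u(\xi)$. The obstruction to lifting a function $h\in\cO(V)$ to $\xi$ over $V\setminus\Sigma$ is $\kappa(h)=\pm H_h(u)$. By normality, the only possible extension of $\xi$ to $M$ is given by the direct image of its structure sheaf, and this is a flat deformation exactly when all local functions lift. So $\xi$ extends to $M$, hence to $X$ by Lemma \ref{push}, exactly when $u$ is a Casimir. This gives the asserted sequence.

The extension is logarithmic at $p$ if and only if $\kappa$, or equivalently $du$, vanishes near $p$. Since $x_1\partial/\partial x_1$ is injective on Laurent tails, this means that $u$ vanishes near $p$.

The last map of \eqref{long} kills a section exactly when its image in $H^2(M,\cO)$ comes from $\HH^2(M,\Omega^\bullet)$. By \eqref{factor} this means that the image comes from $H^2(W,\cO_W)$. If $X$ has rational singularities, that group is $H^2(X,\cO_X)$. The condition then says that the section maps to zero in $H^3_Z(X,\cO_X)$, i.e.\ that it comes from $H^2_\Sigma(X,\cO_X)$.
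\end{proof}

We next determine when a crossing can carry a Casimir. For later use we allow $\Phi$ to vary.

\begin{lem}\label{cross}
Let $C$ be a crossing and $\Psi$ a closed log 2-form on $M$ with $\bar\Psi(v_1,v_2)=0$. Put $\beta_i=\iota_{v_i}\bar\Psi$. Suppose that $0\neq u\in H^0(C,\cH)[[t]]$ is a Casimir for $\Phi_t=\Phi+t\Psi$. Then $C$ is resonant, and $k_2\beta_1-k_1\beta_2$ is exact on $N_C$ for some $1\leq k_1,k_2\leq r$. In particular (taking $\Psi=0$), every smoothable crossing is resonant.
\end{lem}
\begin{proof}
Work in a chart. Write $du=\iota_w\Phi_t$, where $w$ is a combination of $v_1,v_2,\partial/\partial z_j$ with coefficients in $\cH[[t]]$. The Casimir condition says that $dh(w)=0$ for all invariant functions $h$. Taking $h=z_j$ and $h=x_i^r$ gives
\begin{equation}\label{cas}
du=w_1\iota_{v_1}\Phi_t+w_2\iota_{v_2}\Phi_t,\qquad x_1^rw_1=x_2^rw_2=0.
\end{equation}
Evaluating on $v_1$ shows that $v_1u$ is a multiple of $w_2$, so $x_2^rv_1u=0$. Since $v_1$ multiplies $x^{-k}$ by $-k_1\neq0$, only exponents with $k_2\leq r$ occur in $u$. Likewise $k_1\leq r$.

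Let $k$ be the lexicographically largest exponent that occurs, and let $s=c_k(z,t)x^{-k}$ be the corresponding term. Finite tails are the sections of $\cO[1/x_1x_2]/(\cO[1/x_1]+\cO[1/x_2])$, and changes of chart act on them by substitution. So $k$ is independent of the chart, and by the identity theorem it is constant on $C'$. Moreover $s$ is a well-defined nonzero element of $\cO(N_C)[[t]]$.

The $w_i$ are $\cO[[t]]$-linear combinations of $v_1u$, $v_2u$ and the $\partial u/\partial z_j$. So they contain no exponent larger than $k$. Let $\bar w_i$ be their terms of exponent $k$. Then \eqref{cas} gives
\[ds=\bar w_1(\alpha_1+t\beta_1)+\bar w_2(\alpha_2+t\beta_2).\]
Evaluating on $v_2$ and $v_1$ gives $b\bar w_1=-k_2s$ and $b\bar w_2=k_1s$. Therefore $b\neq0$ and
\[b\,ds=-s\,(\alpha+t\beta),\qquad\text{where }\alpha=k_2\alpha_1-k_1\alpha_2,\quad\beta=k_2\beta_1-k_1\beta_2.\]
Write $s=t^e(s_0+ts_1+\cdots)$ with $s_0\neq0$. Then $b\,ds_0=-s_0\alpha$. So $s_0$ vanishes nowhere on the connected manifold $N_C$, and $\alpha/b=-\dlog s_0$. Thus $C$ is resonant. The next order in $t$ gives $\beta=-b\,d(s_1/s_0)$. The last assertion of the lemma follows from Proposition \ref{tangent}.
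\end{proof}

The following count is essentially Namikawa's \cite[\S\S1, 4]{nam11}. We give a proof in our setting.

\begin{lem}\label{duval}
The Casimirs in $H^0(M\setminus D,\cH)$ form a space of dimension at most $\rho$.
\end{lem}
\begin{proof}
Consider one Du Val stratum. By the equivariant Darboux theorem it is covered by charts in which $\Phi$ is $dx_1\wedge dx_2$ plus a constant form on $B$. The $\partial/\partial z_j$ are Hamiltonian, so a Casimir $u$ has constant coefficients. Let $\mathcal R=\C[x_1,x_2]^G$. Sending $h\in\mathcal R$ to the coefficient of $(x_1x_2)^{-1}$ in $hu$ identifies $u$ with a linear form on $J=\mathcal R/\{\mathcal R,\mathcal R\}$. By \cite{al}, $J$ is the Jacobian ring of the singularity. Its dimension is the number $l$ of vertices of the Dynkin diagram. In particular $u$ is a finite sum.

The normal derivative of a change of chart lies in the normalizer $\mathcal N$ of $G$ in $SL_2(\C)$. Composing such derivatives along closed chains of charts, starting at a fixed one, gives a subgroup $\Theta\subset\mathcal N$. Filter the global Casimirs by the pole order $k_1+k_2$. The part of top order of a global Casimir is a $\Theta$-invariant element of $J^*$. So the space of Casimirs has dimension at most $\dim(J^*)^\Theta$. By rescaling, a change of chart is isotopic to its linear part. Hence $\Theta$ induces the monodromy on the exceptional curves, and the $F_j$ over our stratum correspond to the $\Theta$-orbits on the Dynkin diagram.

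Both $G$ and the identity component of $\mathcal N$ act trivially on the diagram and on $J$. For $J$, note that the identity component acts by Hamiltonian flows. So only the image $\bar\Theta$ of $\Theta$ in $\pi_0(\mathcal N/G)$ matters. This last group is trivial for $A_1,E_7,E_8$, is the symmetric group on three letters for $D_4$, and has order 2 otherwise. If $\bar\Theta$ is trivial, then $\dim J^{\bar\Theta}$ and the number of orbits both equal $l$. Otherwise Klein's invariants $a_1,a_2,a_3$ give the following actions (cf.\ \cite[\S6]{slodowy}), where $\zeta$ is a primitive cube root of unity.
\[
\begin{array}{c|c|c|c}
&\text{equation}&\text{action on }J&\text{dimension of invariants}\\ \hline
A_l&a_1a_2-a_3^{l+1}&a_3\mapsto-a_3&\lceil l/2\rceil\\
D_l&a_1^2+a_2^2a_3+a_3^{l-1}&(a_2,a_3)\mapsto(-a_2,a_3)&l-1\\
E_6&a_1^2+a_2^3+a_3^4&(a_2,a_3)\mapsto(a_2,-a_3)&4\\
D_4&a_1^2+a_2^3+a_3^3&(a_2,a_3)\mapsto(\zeta a_2,\zeta^{-1}a_3)&2
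\end{array}
\]
The first three rows apply when $\bar\Theta$ has order 2, and the last when it contains an element of order 3. In each case the last entry is at most the number of orbits of $\bar\Theta$ on the diagram. Summing over the strata proves the lemma.
\end{proof}

\section{A good model}
We continue with a compact log-symplectic variety $(X,\Pi)$ of class $\mathcal C$.

\subsection{Construction}
We use the following case of \cite[Theorem 1.4]{dhp}. Given a projective bimeromorphic morphism of compact normal varieties and a $\Q$-factorial klt pair on its source, the relative minimal model program with scaling of a relatively ample divisor can be run, and it ends with a minimal model. The construction below adapts Hacon's \cite[Theorem 3.1]{kk} and \cite[Corollary 1.4.3]{bchm}. See also \cite{hlx} for dlt models of compact spaces.

\begin{lem}\label{model}
There are a projective bimeromorphic morphism $f:Y\to X$ and a reduced divisor $E$ on $Y$ such that:

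(i) $(Y,E)$ is $\Q$-factorial and dlt, and $\Pi$ extends to $Y$ with degeneracy divisor $E$;

(ii) the exceptional divisors not contained in $E$ are exactly $F_1,\dots,F_\rho$;

(iii) $f$ is an isomorphism over $X_1$ and, after shrinking $M$, $f^{-1}(M\setminus D)=\tilde U$.
\end{lem}
\begin{proof}
Write $\Gamma=E_W+\Gamma'$, where $E_W$ is the polar divisor of $\Phi^n$ on $W$. It is reduced by Proposition \ref{hodge}, and $\Gamma'$ is exceptional. Put $\Delta=E_W+\frac12\Gamma'$. Then $K_W+\Delta\sim_\Q\Xi$, where $\Xi=\operatorname{div}(\Phi^n)+\Delta$ is effective with support $\Gamma'$. Choose an effective divisor $\Lambda$ with support $\Gamma$ such that $-\Lambda$ is $g$-ample. Choose a rational $\delta>0$ so small that $\Delta-\delta\Lambda$ is effective and $\Xi-\delta\Lambda$ has positive coefficients along $\Gamma'$.

The pair $(W,\Delta-\delta\Lambda)$ is klt. Run its minimal model program over $X$ with scaling of a large multiple of $-\Lambda$, and let $Y_0$ be the result. Each ray contracted is negative for $K+\Delta-\delta\Lambda$ and for $\Lambda$, hence for $K+\Delta$. So the transform of $(W,\Delta)$ stays dlt. On $Y_0$ the transform of $\delta\Lambda-\Xi$ is anti-nef over $X$ and has effective image in $X$. By the negativity lemma it is effective. So $\Gamma'$ has been contracted. Thus $(Y_0,E_0)$ is a $\Q$-factorial dlt pair, where $E_0$ is the transform of $E_W$, and $\Phi^n$ generates $\cO(K_{Y_0}+E_0)$.

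The divisor $E_0$ does not meet the preimage of $M\setminus D$, since $M\setminus D$ is canonical. So the $F_j$ have discrepancy 0 over the klt space $Y_0$. Take a projective log resolution of $Y_0$ on which they appear, and give all other exceptional divisors the coefficient $1-\varepsilon$, with $\varepsilon>0$ small and rational. Over $Y_0$, the log canonical divisor of this klt pair is equivalent to an effective divisor whose support consists of exactly those other divisors. So its minimal model program over $Y_0$ contracts them and no $F_j$. Let $Y$ be the result and $E$ the transform of $E_0$. The map $Y\to Y_0$ is crepant. It has no exceptional divisor over the smooth locus of $Y_0$, so it is an isomorphism there. Hence $(Y,E)$ is dlt, and (ii) holds.

In codimension 1 on $Y$, the form $\Phi$ is logarithmic along $E$ by Proposition \ref{hodge} and holomorphic elsewhere, and $\Phi^n$ generates $\cO(K_Y+E)$. So $\Pi$ is holomorphic in codimension 1, with degeneracy divisor $E$. It extends by normality, which gives (i).

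There is no exceptional divisor over the manifold $X_1$, so $f$ is an isomorphism there. Finally, $f^{-1}(M\setminus D)$ and $\tilde U$ have the same prime divisors. Consider the graph of the bimeromorphic map between them. If one of its projections contracted a curve over the general point of a Du Val stratum, such curves would sweep out a divisor contracted by that projection and not by the other. This is impossible. So the two spaces agree over the general point of each stratum, which gives (iii).
\end{proof}

\subsection{Singularities of the model}
\begin{prop}\label{codim4}
$(Y,E)$ is tame outside a closed analytic subset of $\sing Y\cup\sing E$ of codimension $\geq4$ in $Y$.
\end{prop}
\begin{proof}
We use two facts. First, vector fields on a reduced complex space which are independent at a point split off a ball of the corresponding dimension \cite{rossi}. Second, on complex spaces with rational singularities, holomorphic forms on the smooth locus extend to any resolution, and they admit a functorial pullback compatible with that of K\"ahler differentials \cite{ks}.

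\emph{Points off $E$.} The space $Y\setminus E$ has rational Gorenstein singularities. Let $Z_0\subset Y\setminus E$ be the locus where the Hamiltonian fields span a space of dimension $\leq2n-4$. Its closure $\bar Z_0$ is analytic. Off $Z_0$, the space $Y\setminus E$ is locally a ball times a smooth or Du Val surface, so it is tame.

That $\dim Z_0\leq2n-4$ is a theorem of Kaledin \cite{kaledin}. In the analytic category it can be seen as follows. Let $Q$ be the smooth locus of a component of $Z_0$, and $\Phi_Q$ the pullback of $\Phi$ to $Q$. The local flow $a(y,\tau)$ of $H_h$ preserves $Q$ and satisfies $a^*\Phi=\Phi+d\tau\wedge dh$. By functoriality the same equation holds on $Q$, so $\iota_{H_h}\Phi_Q=dh|_Q$ for all $h$. Hence the Hamiltonian fields span $T_Q$, and $\dim Q\leq2n-4$.

\emph{A local cover.} Let $E_i$ be the components of $E$, and choose $m$ such that all $mE_i$ are Cartier. Over a small open set of $Y$, trivializations of the $\cO(mE_i)$ define a normal Galois cover
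\[Y'=\Spec\bigoplus_{0\leq m_i<m}\cO\bigl(-\textstyle\sum m_iE_i\bigr).\]
It is \'etale over the smooth locus, and is unique up to local isomorphism. The preimage $E_i'$ of $E_i$ is a reduced Cartier divisor $\{x_i=0\}$, the pair $(Y',\sum E_i')$ is dlt, and $\Pi$ lifts to $Y'$. In particular $Y'$ is Cohen--Macaulay. By \cite[Theorem 4.16]{kollar}, each intersection $E_I'=\bigcap_{i\in I}E_i'$, with its reduced structure, is normal of codimension $|I|$, and the pair has simple normal crossings at its general points. The subspace defined by the $x_i$, $i\in I$, is thus Cohen--Macaulay and generically reduced. So it equals $E_I'$.

\emph{Points on two or more components.} For $|I|\geq2$, the images of $\sing E_I'$ glue to a closed analytic set $Z_I\subset Y$ of codimension $\geq|I|+2\geq4$. Suppose that $y\notin Z_I$ lies on exactly the components indexed by $I$. Above $y$, the regular sequence $(x_i)_{i\in I}$ cuts out a smooth space. So $Y'$ is smooth there and the $x_i$ are part of a coordinate system. Hence $y$ is tame.

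\emph{Points on one component.} Let $y\notin\bar Z_0$ be such a point, $y'\in Y'$ a point above it, and $E'=\{x=0\}$ the boundary near $y'$. By adjunction $E'$ is klt, so it has rational singularities. Along $E'_{\rm reg}$ the space $Y'$ is smooth, and the residue of $\Phi$ is a closed holomorphic 1-form $\alpha$ on $E'_{\rm reg}$. It extends to a resolution of a small contractible Stein neighborhood of $y'$ in $E'$. That resolution has $H^1(\cO)=0$, hence $H^1(\Z)=0$ by the exponential sequence. So $\alpha=dh$, with $h$ holomorphic on $E'$ near $y'$. Extend $h$ to $Y'$.

Along $E'_{\rm reg}$ we have $\iota_{x\partial/\partial x}\Phi\equiv dh$ modulo $x\,\Omega^1\llog{E'}$. By \eqref{dual},
\[H_h\equiv x\,\partial/\partial x\quad\text{modulo }x\,T\mlog{E'}.\]
So $w=H_h/x$ is holomorphic in codimension 1, hence everywhere, and $w(x)=1$ on $E'$. The flow of $w$ gives an isomorphism of germs
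\[(Y',E')\simeq(E'\times\C,\ E'\times0).\]
For small $\tau\neq0$, the point $(y',\tau)$ lies above a tame point of $Y\setminus E$. So the germ $E'\times\C$ has a smooth finite cover which is \'etale in codimension 1. Such a cover is \'etale over $E'_{\rm reg}\times\C$, so it has the form $\hat E\times\C$, with $\hat E$ smooth. Thus $(\hat E\times\C,\hat E\times0)$ is a smooth cover of the germ of $(Y,E)$ at $y$, \'etale in codimension 1. It is Galois, because a ball stays simply connected when an analytic set of codimension 2 is removed. Hence $y$ is tame.

The required subset is $\bar Z_0\cup\bigcup_{|I|\geq2}Z_I$.
\end{proof}

\section{Main theorem}
\subsection{Main result}
\begin{thm}\label{main}
Let $(X,\Pi)$ be a compact log-symplectic variety which is K\"ahler, or more generally of class $\mathcal C$. Let $D$ be its degeneracy divisor and $U=X_{\rm reg}\setminus D$.

(i) The Poisson deformations which preserve the crossings are unobstructed. Their tangent space contains $F^1H^2(U,\C)$ as a subspace of codimension $\rho$.

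(ii) These deformations induce locally trivial deformations of $(X,D)$ at all tame points outside the closures of the Du Val strata.

(iii) If no crossing is smoothable, and in particular if none is resonant, then every Poisson deformation preserves the crossings. So $(X,\Pi)$ is unobstructed, with deformation space of dimension $\dim F^1H^2(U,\C)+\rho$.

(iv) If some movable crossing is smoothable, then $(X,\Pi)$ is obstructed.
\end{thm}
\begin{proof}
Put $d=\dim F^1H^2(U,\C)+\rho$. By Proposition \ref{tangent} and Lemma \ref{duval}, the tangent space in (i) contains $F^1H^2(U,\C)$ and has dimension at most $d$. Let $R$ be the hull of the functor in (i). To prove (i) it suffices to show that $\dim R\geq d$.

Take $f:Y\to X$ as in Lemma \ref{model}. Let $M_Y$ be the complement of the subset in Proposition \ref{codim4}, and put $U_Y=Y_{\rm reg}\setminus E$. By Proposition \ref{hodge} applied to $Y$, the logarithmic deformations of $M_Y$ have a hull $R_Y$ which is a power series ring, with tangent space $F^1H^2(U_Y,\C)$. Shrink $M$ so that $f^{-1}M\subset M_Y$ and Lemma \ref{model}(iii) holds.

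\emph{Step 1: blowing down.} Both $f^{-1}M$ and $M$ have rational singularities. So by Lemma \ref{push}, a logarithmic deformation of $M_Y$ gives a Poisson deformation of $M$, and then of $X$. We claim that it preserves the crossings.

Let $V$ be a small Stein neighborhood of a point of a crossing. The forms $\dlog x_1$, $\dlog x_2$, $dz_j$ descend from the chart to $V$. All exceptional divisors over $V$ lie in $E$, so these forms pull back to log forms on $(f^{-1}V,E)$. Their product is a unit times $\Phi^n$. So they form a basis of $\Omega^1\llog E$ in codimension 1, hence everywhere on $f^{-1}V$. Thus $T\mlog E$ is free on $f^{-1}V$, and its $H^1$ vanishes. The deformation of $(f^{-1}V,E)$ is therefore trivial, and so is the induced deformation of $(V,D)$. This proves the claim, and we obtain a local homomorphism $R\to R_Y$.

\emph{Step 2: periods.} In each $F_j\subset\tilde U$ choose an irreducible exceptional curve $\ell_j$. For a logarithmic deformation of $M_Y$, restrict the class $[\Phi_A]-[\Phi]\in H^2(U_Y,\C)\otimes\m_A$ to $U$ and integrate it over the $\ell_j$. This defines a formal map
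\[\pi:\operatorname{Spf}R_Y\to H^2(U,\C)\oplus\C^\rho.\]
By Lemma \ref{lift}, its differential is given by restriction and integration on $F^1H^2(U_Y,\C)$. We claim that the differential has rank $d$.

By Lemma \ref{model}(ii), $U_Y\setminus\tilde U$ has codimension $\geq2$ in $U_Y$. So $H^2(U_Y,\C)=H^2(\tilde U,\C)$. This group maps onto $H^2(U,\C)$, because the isomorphism $H^2(M\setminus D,\C)\to H^2(U,\C)$ factors through it. For both $U_Y$ and $U$, the subspace $F^1$ is the kernel of the map to $H^2(\cO)$ of a smooth compactification, and $H^2(\cO)$ is a bimeromorphic invariant. Hence $F^1H^2(U_Y,\C)$ is the full preimage of $F^1H^2(U,\C)$. In particular it contains the classes $[F_j]$, which restrict to zero on $U$. The matrix $(F_i\cdot\ell_j)$ is invertible, by negative definiteness on transversal slices. The claim follows.

Choose a quotient $R'$ of $R_Y$ which is a power series ring in $d$ variables and on whose tangent space the differential of $\pi$ is injective. The components of $\pi$ then generate the maximal ideal of $R'$.

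\emph{Step 3: finiteness.} We show that $R'/\m_RR'$ is Artinian, which gives $\dim R\geq d$. Otherwise there is a nonconstant arc $R'\to\C[[t]]$ killing $\m_R$. Let $Y_k$ be the induced deformation of $M_Y$ over $A_k$, and $X_k$ its blow-down. Each $X_k$ is a trivial Poisson deformation. Since $X_k$ and $Y_k$ agree over $U$, the first component of $\pi$ vanishes on the arc.

Fix $j$. Write a neighborhood of the point $f(\ell_j)$ as $S\times B$, with $S$ a Du Val germ and $f(\ell_j)$ the origin, and let $\tilde S$ be the minimal resolution of $S$. Since automorphisms lift, we may trivialize the $X_k$ compatibly. The fibres of $Y_k$ over $0\in B$ are then compatible deformations $\tilde S_k$ of $\tilde S$ which blow down to trivial deformations of $S$. By the theorem of Brieskorn and Artin \cite{artin}, blowing down gives a finite map from the deformation space of $\tilde S$, taken along its exceptional curve, to that of $S$. An arc in the latter space which induces trivial deformations is constant. (Again because automorphisms lift, its leading coefficient would be a trivial first-order deformation.) By finiteness the arc classifying the $\tilde S_k$ is constant too. So $\ell_j$ lifts to a family $\ell_j\times\Spec A_k$ in $Y_k$. A relative 2-form vanishes on this family, so the period of $Y_k$ over $\ell_j$ is zero.

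Thus $\pi$ vanishes on the arc, and the arc is constant. This contradiction proves (i).

\emph{Step 4: the other assertions.} Part (ii) follows from Lemma \ref{depth}.

Suppose that no crossing is smoothable. By Lemma \ref{cross}, this holds if none is resonant. Then $T^1(X,\Pi)$ is the tangent space in (i). So the functor of all Poisson deformations has a hull $R_0$, with a map $R_0\to R$ which is bijective on tangent spaces. Since $R$ is a power series ring, this map is an isomorphism. This proves (iii).

For (iv), let $C$ be movable by means of $\Psi$, and let $\xi\in T^1(X,\Pi)$ have $u(\xi)\neq0$ on $C$. Now let $X_k$ denote $X\times\Spec A_k$ with the Poisson structure $(\Phi+t\Psi)^{-1}$. This structure is holomorphic on $X_1$ by \eqref{dual}, hence on $X$. Suppose that $(X,\Pi)$ is unobstructed. Starting with $\xi_0=\xi$, we construct deformations $\xi_k$ over $A_k[\epsilon]$ which restrict to $X_k$ and to $\xi_{k-1}$. To do so, glue these two along $X_{k-1}$, and lift the result along the surjection
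\[A_k[\epsilon]\to A_k\times_{A_{k-1}}A_{k-1}[\epsilon].\]
By Lemma \ref{lift}(i), $\xi_k$ has a class in $\HH^2(X_1,\cK)\otimes A_k$. Its image under the map $u$ of \eqref{long} is an element $u_k\in H^0(M,\cH)\otimes A_k$. Local functions on $X_k$ lift to $\xi_k$, so the computation in Proposition \ref{tangent} shows that $u_k$ is a Casimir for $\Phi+t\Psi$. The $u_k$ are compatible, and their limit is a nonzero Casimir in $H^0(C,\cH)[[t]]$. By Lemma \ref{cross}, one of the forms $k_2\beta_1-k_1\beta_2$ is exact. This contradicts the choice of $\Psi$.
\end{proof}

\begin{cor}
In Theorem \ref{main}, assume that there are no Du Val strata and no smoothable crossings. Then the deformation space of $(X,\Pi)$ is smooth, and the period map embeds it in $H^2(U,\C)$ with tangent space $F^1H^2(U,\C)$. If a resolution of $X$ has $h^{2,0}=0$, the period map identifies it with the formal neighborhood of $[\Phi]$ in $H^2(U,\C)$.
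\end{cor}
\begin{proof}
Here $\rho=0$, and by Lemma \ref{lift} the differential of the period map is the inclusion of $F^1H^2(U,\C)$. Its cokernel is $H^2(W,\cO_W)$.
\end{proof}

When $X$ is smooth and $D$ has normal crossings, all points are tame. In view of Remark \ref{compare}, we then recover the three conclusions of \cite[Theorem 8 and Erratum]{ran}.

\begin{example}
Let $S$ be a smooth projective Poisson surface with smooth degeneracy curve, and let $X$ be its $n$th symmetric product, $n\geq2$. There is one Du Val stratum, of type $A_1$, and the crossings have biresidue zero. So $(X,\Pi)$ is unobstructed. For $S=\PP^2$ we have $F^1H^2(U,\C)=\C^2$, and the deformation space has dimension 3. This agrees with the two parameters found by Hitchin \cite{hitchin} for the Hilbert scheme, together with the scale of $\Pi$.
\end{example}

\begin{rem}
Movability cannot be dropped in (iv). The plane with an anticanonical triangle is unobstructed, although its nodes are smoothable.

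Nor can one drop the assumption that $D$ is reduced. Let $Q$ be a projective manifold with obstructed deformations, and $X$ the projective closure of its cotangent bundle. The canonical Poisson structure extends to $X$, and degenerates to order $\dim Q+1$ along the smooth divisor at infinity. Deformations of $Q$ give locally trivial Poisson deformations of $X$, and Lemma \ref{push} applied to $X\to Q$ gives a retraction. So the Poisson deformations of $X$ are obstructed, and so are the locally trivial ones.

I do not know whether the condition $S_3$ is needed for unobstructedness.
\end{rem}

\subsection{Toric Poisson structures}
Let $X$ be any complete normal toric variety of dimension $2n\geq4$, with cocharacter lattice $L$, and let $\Pi\in\wedge^2L_\C$ be nondegenerate. Then $X$ is Cohen--Macaulay, $D$ is the toric boundary, and $(X,\Pi)$ is a log-symplectic variety with $\rho=0$. The open set $U$ is the torus, and
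\[F^1H^2(U,\C)=H^2(U,\C)=\wedge^2L_\C^\vee.\]
The crossings are the orbits attached to the 2-dimensional cones $\sigma$ of the fan. For each of them $N_C$ is the torus, $v_1,v_2$ are the primitive generators of $\sigma$, and $\bar\Phi=\Phi$.

\begin{cor}\label{toric}
For $(X,\Pi)$ as above, the following are equivalent:

(a) $(X,\Pi)$ is unobstructed;

(b) every Poisson deformation is obtained by keeping $X$ fixed and varying $\Pi$ in $\wedge^2L_\C$;

(c) no crossing is smoothable.

\noindent They hold if no vector $\Pi(m)$, $0\neq m\in L^\vee$, lies in the complex span of a 2-dimensional cone of the fan, and in particular for very general $\Pi$. The deformation space then has dimension $\binom{2n}{2}$.
\end{cor}
\begin{proof}
The family in (b) preserves the crossings, and its period map is a local isomorphism. By Theorem \ref{main}(i), it is semiuniversal for deformations preserving the crossings. So (b) implies (c), and by Theorem \ref{main}(iii), (c) implies (a) and (b).

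Every crossing is movable. Indeed, choose $a,a'\in L^\vee$ such that $a(v_1)\neq0=a(v_2)$ and $a'$ is nonzero and vanishes on $\sigma$. This is possible since $2n\geq4$. For $\Psi=\dlog\chi^a\wedge\dlog\chi^{a'}$ we have $\beta_2=0$ and $\beta_1=a(v_1)\dlog\chi^{a'}$, which is not exact. So (a) implies (c) by Theorem \ref{main}(iv).

If the crossing of $\sigma$ is resonant, then $(k_2\alpha_1-k_1\alpha_2)/b=\dlog\chi^m$ for some $0\neq m\in L^\vee$. Then $\Pi(m)$ lies in the span of $\sigma$. For fixed $m$ and $\sigma$ this is a nontrivial linear condition on $\Pi$, since $\Pi(m)$ ranges over a space of dimension $2n-1\geq3$.
\end{proof}

For smooth projective $X$ and sufficiently general $\Pi$, statements (a) and (b) are in \cite[\S3.2 and Erratum]{ran}, which extends the result of Lima and Pereira \cite{lp} for $\PP^{2n}$. The case of smooth $X$ and arbitrary $\Pi$ is covered by \cite{mps}.

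\end{document}
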